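\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gj}{\mathfrak j}
\newcommand{\cL}{\mathcal L}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hZ}{\widehat{\mathcal Z}}
\newcommand{\cF}{\mathcal F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sE}{\mathscr E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
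\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Ad}[1]{\medskip\noindent\emph{Ad #1.}}

\title{Lie--Poisson pencils: integrability beyond the Kronecker case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Two compatible Poisson brackets always supply commuting Hamiltonians: the Casimir functions of the generic members of their pencil are in involution with respect to both brackets \cite{Magri,Bol}. We call these functions, and functions of them, \emph{Lenard--Magri Hamiltonians}. Whether they are integrable is a separate question. We answer it for pencils of linear Poisson brackets, that is, for pairs of compatible Lie brackets on a finite-dimensional space $\g$, under a mild algebraicity assumption. Following Panasyuk \cite{Pan}, we call such a pair a \emph{bi-Lie structure}.

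Bi-Lie structures lie behind the Manakov top, the Clebsch and Steklov--Lyapunov systems and many of their generalizations \cite{Bol,BB,GS}. The argument shift method \cite{MF1} is also of this kind, once a central element is added. These applications motivate the programme of \cite{Pan}, which is to classify the pairs with one semisimple bracket.

Finding a pair, however, has not been enough to obtain an integrable system. Let $d=\dim\g$ and let $r$ be the index of the generic bracket. By Bolsinov's criterion \cite{Bol}, there are $(d+r)/2$ independent Lenard--Magri Hamiltonians exactly when all brackets of the pencil have corank $r$ at a general point of $\g^*$. This is the \emph{Kronecker case}, and it has been investigated family by family \cite{Bol,Pan06,PY}. The criterion fails for some basic examples of \cite{Pan}, and for a family on $\mathfrak{sl}(2n)$ with $n^4$ parameters (Example \ref{exa:non}). The closest earlier results on the remaining case are the following.
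\begin{itemize}
\item Under nondegeneracy assumptions on the Jordan blocks of the pencil, completeness can be restored by adding the Casimir functions of an exceptional bracket \cite{Bol} or, for the argument shift, the shifts of a semi-invariant \cite{Iz}.
\item Kozlov \cite{Koz} proved that a system which is Hamiltonian for all brackets of a Poisson pencil has a complete family of integrals in bi-involution near a generic point. These integrals are local and carry no information on the global dynamics.
\item Bolsinov and Zhang \cite{BZ} conjectured that for the argument shift there is always a complete family of polynomials in bi-involution.
\end{itemize}

We show that integrability requires no condition on the exceptional brackets. Suppose that the bi-Lie structure is \emph{algebraic} (Definition \ref{def:alg}). This is automatic if one of its brackets is semisimple. Let $\hZ$ be the field generated by the rational Lenard--Magri Hamiltonians and a canonical commutative space $\ga\subset\g$ of linear functions, which generate symmetries of both brackets. Our main results are the following.
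\begin{enumerate}
\item \emph{There are always enough rational first integrals} (Theorem \ref{th:rat}). The field $\cF$ of rational functions on $\g^*$ commuting with $\hZ$ satisfies
\[
\trdeg\cF+\trdeg\hZ=d+r .
\]
This is the condition of noncommutative integrability of Mishchenko and Fomenko \cite{MF2}.
\item \emph{The flows are linear on commutative algebraic groups} (Theorem \ref{th:lin}). There is a group $S$ of linear symmetries with the commutative Lie algebra $\ad\ga$ such that, modulo $S$, each component of a general level set of $\cF$ is the image of a commutative algebraic group under a generically finite rational map. All Lenard--Magri flows are images of translation flows. Thus modulo $S$ they are solved in abelian functions, possibly degenerate.
\item \emph{Polynomial integrals do not suffice} (Theorem \ref{th:pol}). There is a non-Kronecker bi-Lie structure on $\mathfrak{sl}(2)^{\oplus5}$ for which every polynomial commuting with the Lenard--Magri Hamiltonians is itself one of them. In particular, the analogue of the Bolsinov--Zhang conjecture for semisimple bi-Lie structures is false.
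\end{enumerate}
It follows that every semisimple bi-Lie structure gives integrable Euler equations with explicit inertia operators (Corollary \ref{cor:euler}). On a compact Lie algebra almost all their trajectories are quasi-periodic (Theorem \ref{th:compact}). We do not classify bi-Lie structures. The point is that these conclusions hold for all the structures that a classification would have to list.

The proofs treat the pencil as one Lie algebra over $\C[t]$. The new observation is that the invariant manifolds are cut out by coadjoint orbits of its finite-dimensional truncations $\g[t]/(q)$, whatever the Jordan blocks are. A canonical enlargement of $\g[t]$ makes these orbits algebraic.

Several ideas are borrowed. Lax pairs were derived from Lie pencils in \cite{BB,GS}. Sheaves of Lie algebras without cohomology are a known tool for the classical Yang--Baxter equation, see \cite{Ab} and the references there. The factorization in Section \ref{s:lin} is that of Reyman and Semenov-Tian-Shansky \cite{RS}; see also \cite{AvM} for linearization on Jacobians. We replace the Jacobian of a spectral curve by a group of torsors under a centralizer, as Ng\^o \cite{Ngo} does for the Hitchin fibration. The group used in Section \ref{s:pol} is of the type introduced by Nagata \cite{Nag}.

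The paper is organized as follows. Section \ref{s:pre} contains definitions and examples. In Section \ref{s:order} we enlarge $\g[t]$ and integrate the result to a group scheme over $\PP^1$. Sections \ref{s:rat} and \ref{s:lin} prove the first two main results. Section \ref{s:ss} specializes them to semisimple structures, and Section \ref{s:pol} contains the counterexample. The appendix treats compact real forms.

\section{Preliminaries and basic examples}\label{s:pre}

Outside the appendix we work over $\C$. A property holds at a \emph{general} point if it holds on a dense Zariski open set.

A bi-Lie structure is a triple $(\g,[,],[,]')$ such that all linear combinations of the two brackets are Lie brackets. Put
\[
[,]_t=[,]'-t[,],\qquad R=\C[t],\qquad K=\C(t),\qquad \cL=\g\otimes R,\qquad \g_K=\g\otimes K .
\]
We regard $\cL\subset\g_K$ as Lie algebras with the bracket $[,]_t$. We write $\ad x=[x,\cdot]$ and $\ad_tx=[x,\cdot]_t$. For $\xi\in\g^*$ put
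\[
\Omega x=\xi([x,\cdot]),\qquad \Omega'x=\xi([x,\cdot]'),\qquad \Omega_t=\Omega'-t\Omega,\qquad \gj(\xi)=\ker\Omega_t\subset\g_K .
\]
The Hamiltonian vector field of a function $h$ on $\g^*$ is $\Omega\,dh$. Differentials are always taken in $\xi$, not in $t$.

Let $d=\dim\g$. Let $r$ be the index of $\g_K$, that is, the least corank of $\Omega_p$ over all $p\in\C$ and $\xi\in\g^*$. Let $\mathfrak c$ be the centre of $\g_K$. \emph{We assume that $[,]$ has index $r$ and that its centre has dimension $\dim_K\mathfrak c$.} This can be arranged by changing the basis of the pencil. It holds whenever $[,]$ is semisimple, because the nearby brackets are then isomorphic to $[,]$.

\begin{defi}\label{def:alg}
A bi-Lie structure is \emph{algebraic} if $\ad_t\g_K$ is the Lie algebra of a connected algebraic $K$-subgroup $G\subset GL(\g_K)$.
\end{defi}

\begin{exa}
The following structures are algebraic.
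\begin{enumerate}
\item Those with a semisimple, or merely perfect, bracket. Then $\g_K$ is perfect, and the derived algebra of a linear Lie algebra is algebraic.
\item Those with all brackets nilpotent.
\item The commutators of two compatible associative products. Then $\g_K$ is the Lie algebra of the group of invertible elements of the form $1+x$.
\item The argument shift on an algebraic Lie algebra $\mathfrak q$ by any $a\in\mathfrak q^*$. Here $\g=\mathfrak q\oplus\C z$ with $z$ central, $[x,y]'=a([x,y])z$, and $\g_K\cong\mathfrak q_K\oplus Kz$.
\end{enumerate}
\end{exa}

\emph{From now on the bi-Lie structure is algebraic.}

\begin{defi}
Let $N(\xi)\subset\g$ be the sum of the spaces $\ker\Omega_p$ over those $p\in\C$ for which $\Omega_p$ has corank $r$. The \emph{Lenard--Magri field} $\cZ$ consists of the rational functions $h$ on $\g^*$ such that $dh(\xi)\in N(\xi)$ for general $\xi$.
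\end{defi}

For $x\in\g_K$ let $\res x\in\g$ be the coefficient of $t^{-1}$ in the expansion of $x$ at infinity. We shall use the following consequence of the Smith normal form.
\begin{quote}
(CR) Suppose that a matrix over a discrete valuation ring has the same rank over the fraction field and over the residue field. Then every vector in the kernel of its reduction lifts to its kernel. Every integral vector in its image over the fraction field is the image of an integral vector.
\end{quote}

\begin{lemm}\label{lem:cas}
There are $G$-invariant functions $c_1,\dots,c_r\in K(\g^*)$, polynomial maps $y_1,\dots,y_r:\C\times\g^*\to\g$, a finite set $\Pi\subset\C$ and a dense open set $U\subset\g^*$ such that for $\xi\in U$:
\begin{enumerate}
\item $\Omega$ has corank $r$, and the $y_j(t,\xi)$ form a $K$-basis of $\gj(\xi)$;
\item the $c_j$ are regular at $(p,\xi)$ for $p\in\Pi$;
\item $N(\xi)=\res\gj(\xi)$, and this space is spanned by the coefficients of the polynomials $y_j(t,\xi)$, and also by the vectors $dc_j(p,\xi)$, $p\in\Pi$.
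\end{enumerate}
In particular, the differentials of the elements of $\cZ$ span $N(\xi)$ at a general point.
\end{lemm}

\noindent The largest dimension of a $G$-orbit in $\g_K^*$ is $d-r$. By Rosenlicht's theorem \cite{Ros} there are $r$ invariants $c_j$ that are algebraically independent over $K$. Write $dc_j=y_j/\delta$, where $\delta\in\C[t,\xi]$ is divisible by the denominators of the $c_j$. Let $n$ bound the degrees of the $y_j$ in $t$. Let $\Pi$ consist of $n+1$ points $p$ with $\delta(p,\cdot)\ne0$. Define $U$ by three conditions: $\Omega$ has corank $r$, $\delta(p,\xi)\neq0$ for $p\in\Pi$, and the $y_j(t,\xi)$ are independent over $K$. Items 1 and 2 follow.

Let $N$ be the least subspace of $\g$ with $\gj(\xi)\subset N\otimes K$. It is spanned by the coefficients of the $y_j$, hence by their values on $\Pi$, and also by their values on any infinite set. It equals $\res\gj(\xi)$, because $\gj(\xi)$ is stable under multiplication by all powers of $t$. By (CR), if $\Omega_p$ has corank $r$, then its kernel consists of the values at $p$ of the elements of $\gj(\xi)$ regular at $p$. Hence $N=N(\xi)$. \qed

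\begin{exa}\label{exa:non}
Let $(\g,[,])$ be semisimple. For $W\in\operatorname{End}\g$ put $[x,y]_W=[Wx,y]+[x,Wy]-W[x,y]$. If $W$ is a Nijenhuis operator, that is, $[Wx,Wy]=W[x,y]_W$, then $(\g,[,],[,]_W)$ is a bi-Lie structure \cite[Section 4]{Pan}. In the following two cases it is not Kronecker.
\begin{enumerate}
\item Let $W$ be the projection along a parabolic subalgebra onto the opposite nilradical. The Levi subalgebra is central for $[,]_W$. So this bracket has index greater than $r$ unless the parabolic is a Borel subalgebra.
\item Let $\g=\mathfrak{sl}(2n)=\g_{-1}\oplus\g_0\oplus\g_1$ be the grading by $n\times n$ blocks, $n\ge2$. Let $W$ be any linear map $\g_{-1}\to\g_1$, extended by zero. It has degree $2$, so both sides of the Nijenhuis identity have degree $4$ and vanish. The space $\g_1$ is central for $[,]_W$, and $\dim\g_1=n^2>r$. The operators $(\ad e)^2$, $e\in\g_1$, considered in \cite{PY2} are a special case.
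\end{enumerate}
\end{exa}

\section{An enlargement of $\g[t]$ and its group scheme}\label{s:order}

Even when $\g_K$ is semisimple, the truncations of $\cL$ need not act as algebraic Lie algebras. For instance, $\cL$ may have a reduction which involves an irrational subspace of a Cartan subalgebra. The following definition removes this difficulty.

\begin{defi}
Put
\[
\cN=\{x\in\g_K\mid[x,\cL]_t\subset\cL\},\qquad
\hL=\{x\in\g_K\mid[x,\cN]_t\subset\cL\},\qquad \ga=\res\hL\subset\g .
\]
We regard $\ga$ as a space of linear functions on $\g^*$, and denote by $\hZ$ the field generated by $\cZ$ and $\ga$.
\end{defi}

Thus $\cN$ is the normalizer of $\cL$, and $\hL/\cL$ is the centre of $\cN/\cL$. These are $R$-modules, and
\[
\cL+\mathfrak c\subset\hL\subset\cN,\qquad[\hL,\hL]_t\subset\cL .
\]
Put $\widehat N(\xi)=N(\xi)+\ga$ and $D(\xi)=\Omega\widehat N(\xi)$. Shrink $U$ so that $\widehat N(\xi)$ has constant dimension on it. This dimension is $\trdeg\hZ$, and $D$ is spanned by the Hamiltonian vector fields of $\hZ$.

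\begin{lemm}\label{lem:D}
Let $\xi\in U$.
\begin{enumerate}
\item The space $\widehat N(\xi)$ contains $\ker\Omega$ and is isotropic for $\Omega$ and $\Omega'$. Moreover, $\Omega'\widehat N(\xi)\subset D(\xi)$.
\item $D(\xi)=\g^*\cap\Omega_t\hL$, the intersection being taken in $\g^*[t]$.
\item On $U$ the distribution $D$ is spanned by vector fields of the form $\xi\mapsto\Omega_t\,x(\xi)$, where $x$ is a polynomial map from $\g^*$ to a finite-dimensional subspace of $\hL$. Moreover, $\Omega N(\xi)\subset\Omega_t\cL$.
\end{enumerate}
\end{lemm}

\Ad{1} The $R$-module $\mathcal K=\hL+\gj(\xi)$ contains $\cL$. We have $\res\mathcal K=\widehat N(\xi)$ and $\langle\Omega_t\mathcal K,\mathcal K\rangle\subset R$. Subtracting the polynomial part, we can represent each $u\in\widehat N(\xi)$ by an element
\[
x=ut^{-1}+u_2t^{-2}+\cdots\in\mathcal K .
\]
Here $u_2=\res(tx)\in\widehat N(\xi)$. The expression $\Omega_tx=-\Omega u+(\Omega'u-\Omega u_2)t^{-1}+\cdots$ is a polynomial in $t$. Hence
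\begin{equation}\label{eq:res}
\Omega_tx=-\Omega u,\qquad\Omega'u=\Omega u_2 .
\end{equation}
Let $y=vt^{-1}+\cdots$ be a second such element. Then $\langle\Omega u,y\rangle=-\langle\Omega_tx,y\rangle$ is a polynomial vanishing at infinity, so $\langle\Omega u,v\rangle=0$. The assertions about $\Omega'$ now follow from \eqref{eq:res}.

The matrix $\Theta=-t^{-1}\Omega_t=\Omega-t^{-1}\Omega'$ satisfies the hypothesis of (CR) over the local ring at infinity. So any $u\in\ker\Omega$ is the value at infinity of some $y\in\gj(\xi)$, and $u=\res(y/t)\in N(\xi)$.

\Ad{2} By \eqref{eq:res}, $D(\xi)\subset\Omega_t\mathcal K=\Omega_t\hL$. Conversely, let $\eta=\Omega_tx$ be constant, with $x\in\hL$. By (CR) applied to $\Theta$, we have $\eta=\Omega_ty$ for some $y\in\g_K$ vanishing at infinity. Then $y\in x+\gj(\xi)\subset\mathcal K$, and \eqref{eq:res} gives $\eta=-\Omega\res y\in D(\xi)$.

\Ad{3} For $u\in\ga$ the element $x$ in \eqref{eq:res} can be taken in $\hL$, independently of $\xi$. Next let $y=\sum_iy^{(i)}(\xi)t^i$ be one of the maps $y_j$ of Lemma \ref{lem:cas}, and put $x_k=\sum_{i>k}y^{(i)}t^{i-k-1}\in\cL$. The element $t^{-k-1}y-x_k\in\mathcal K$ vanishes at infinity and has residue $y^{(k)}$. So \eqref{eq:res} gives $\Omega y^{(k)}=\Omega_tx_k$. The vectors $y^{(k)}$ span $N(\xi)$. \qed

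\medskip

We now integrate $\hL$. Let $\sL\subset\g_K$ be the sheaf on $\PP^1$ whose sections are regular at the finite points and vanish at infinity. Thus $\sL=\g\otimes\mathcal O(-\infty)$. It is a sheaf of Lie algebras, since $[,]_t$ has degree one in $t$. Note that
\[
\operatorname{End}\sL=\operatorname{End}\g,\qquad\operatorname{Hom}(\sL,\mathcal O(-\infty))=\g^* .
\]

The module $\cN/\mathfrak c$ embeds in $\operatorname{End}_R\cL$. So $\cN=\cN_1+\mathfrak c$ for a finitely generated module $\cN_1\supset\cL$. Put
\[
\mathcal E=\{(x,y)\in\cN_1\oplus\cN_1\mid x-y\in\cL\}.
\]
Extend this free $R$-module to a vector bundle $\sE$ on $\PP^1$ by requiring both components to vanish at infinity. Let $G$ act on $\g_K\oplus\g_K$ by $g(x,y)=(gx,y)$. An element $X\in\Lie G$ then acts by $(x,y)\mapsto(Xx,0)$. It preserves $\mathcal E$ if and only if $X\cN_1\subset\cL$, that is, if and only if $X\in\ad_t\hL$. In particular, $\ad_t\sL$ preserves $\sE$.

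\begin{defi}
Let $\cH$ be the schematic closure of $G$ in the group scheme $GL(\sE)$ over $\PP^1$. Let $S=\cH(\PP^1)$ be its group of sections.
\end{defi}

The group scheme $\cH$ is flat, affine and of finite type. Its points with values in a flat algebra are the points of $G$ that act as automorphisms of $\sE$. It preserves the subbundle $\sL\oplus0\subset\sE$ and acts on $\sL$ by Lie algebra automorphisms. We use below Cartier's theorem that group schemes locally of finite type over $\C$ are smooth.

\begin{lemm}\label{lem:G}
\begin{enumerate}
\item For each nonzero $q\in R$, the image of $\ad_t\hL$ in $\operatorname{End}_\C(\cL/q\cL)$ is the Lie algebra of a connected complex algebraic group $G_q$ of $R$-linear automorphisms.
\item $S$ is an algebraic subgroup of $GL(\g)$. It preserves both brackets and the functions $c_j(p,\cdot)$. Its Lie algebra is $\ad\ga$, and it is commutative.
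\end{enumerate}
\end{lemm}

\Ad{1} Choose finitely many equations defining $\cH$ in $GL(\mathcal E)$ over $R$. Their differentials at the identity form an $R$-linear map $E:\operatorname{End}_R\mathcal E\to R^m$ with kernel $\ad_t\hL$. Let $q_0$ be the product of the nonzero invariant factors of $E$. Then
\[
E(X)\in qq_0R^m\quad\Longrightarrow\quad X\in\ker E+q\operatorname{End}_R\mathcal E .
\]
The group $\cH(R/qq_0R)$ is a complex algebraic group. Its Lie algebra consists of the classes modulo $qq_0$ of those $X$ for which $E(X)\in qq_0R^m$. So its identity component has the required image in $GL(\cL/q\cL)$.

\Ad{2} The sections of $\cH$ form an affine algebraic group. It acts faithfully on $\sL$, hence by constant matrices. Since $S\subset G(K)$, it preserves $[,]_t$ and the $c_j$. Its Lie algebra consists of the constant matrices in $\ad_t\hL$.

If $x=ut^{-1}+\cdots\in\hL$, then $\ad_tx$ is polynomial and tends to $-\ad u$ at infinity. So $\ad_tx=-\ad u$, and $\ad\ga\subset\Lie S$. Conversely, let $\ad_tx$ be constant, with $x\in\hL$. By our assumption on the centre of $[,]$, statement (CR) applies at infinity to the map $y\mapsto t^{-1}\ad_ty$. Hence $\ad_tx=\ad_ty$ for some $y$ vanishing at infinity. Then $y\in x+\mathfrak c\subset\hL$, so $\ad_tx\in\ad\ga$. Finally, $[\ga,\ga]=0$ by Item 1 of Lemma \ref{lem:D}. \qed

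\section{Rational first integrals}\label{s:rat}

We use the following theorem on algebraic foliations \cite{GM,Bon}. Let $D$ be an involutive algebraic subbundle of rank $k$ in the tangent bundle of a smooth irreducible complex variety $U$. If the Zariski closure of every leaf has dimension $k$, then the rational functions annihilated by $D$ form a field of transcendence degree $\dim U-k$.

\begin{theo}\label{th:rat}
Let $(\g,[,],[,]')$ be an algebraic bi-Lie structure. Let $\cF$ be the field of rational functions on $\g^*$ commuting with $\hZ$ for the Lie--Poisson bracket of $[,]$.
\begin{enumerate}
\item $\hZ\subset\cF$, and $\cF$ commutes with $\hZ$ for every bracket of the pencil.
\item $\trdeg\cF+\trdeg\hZ=d+r$.
\end{enumerate}
Thus the general common level sets of $\cF$ are isotropic subvarieties of the symplectic leaves, and their tangent spaces are spanned by the Hamiltonian vector fields of $\hZ$.
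\end{theo}

\Ad{1} The field $\cF$ consists of the rational functions annihilated by $D$. So the claim follows from Item 1 of Lemma \ref{lem:D}.

\Ad{2} By the same item, $D$ is a subbundle of $TU$ of rank $k=\trdeg\hZ-r$. It is involutive, being spanned by commuting Hamiltonian vector fields. It suffices to prove that the leaf through any $\xi\in U$ has a Zariski closure of dimension $k$.

Fix $\xi$. For nonzero $q\in R$ put
\[
D_q=\g^*\cap\bigl(\Omega_t\hL+q\,\g^*[t]\bigr).
\]
The $R$-module $C=\g^*[t]/\Omega_t\hL$ is finitely generated, so $\bigcap_qqC=0$. By Item 2 of Lemma \ref{lem:D} it follows that $\bigcap_qD_q=D(\xi)$. The spaces $D_q$ are finite-dimensional, and $D_{qq'}\subset D_q\cap D_{q'}$. Hence $D_q=D(\xi)$ for some $q$, which we now fix.

The group $G_q$ acts on
\[
V_q=\operatorname{Hom}_R(\cL,R/qR)=\g^*[t]/q\,\g^*[t].
\]
The tangent space to the orbit of $\xi$ is the image of $\Omega_t\hL$ in $V_q$. This orbit is smooth and locally closed. Let $Z\subset\g^*$ be its preimage under the linear map $\g^*\to V_q$. Then $Z$ is locally closed, and its Zariski tangent space at $\xi$ lies in $D_q=D(\xi)$. So all components of $Z$ through $\xi$ have dimension at most $k$.

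Now consider an integral curve $\eta(s)$ of one of the vector fields from Item 3 of Lemma \ref{lem:D}. Its image in $V_q$ satisfies an equation $\dot\eta=X(s)\eta$ with $X(s)\in\Lie G_q$ holomorphic in $s$. So it stays in one $G_q$-orbit. These vector fields span $D$, and therefore a neighbourhood of $\xi$ in its leaf lies in $Z$. Hence the Zariski closure of the leaf has dimension $k$. \qed

\begin{rema}
The proof identifies the invariant manifolds. The leaf through $\xi$ is locally the set of covectors that are conjugate to $\xi$ under $G_q$, for sufficiently divisible $q$. When $\hL=\cL$ and $q=t-p$, this condition says that they lie on the same coadjoint orbit of $[,]_p$, which is the idea used in \cite{Bol}. Larger Jordan blocks are detected by the higher powers of $t-p$. The polynomial $q$ may depend on $\xi$, so nonconstant eigenvalues of the pencil are covered as well.
\end{rema}

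\begin{rema}
Algebraicity cannot be dropped. Let $\g$ have the basis $x_0,x_1,y_1,y_2$, with nonzero brackets $[x_0,y_i]=[x_1,y_i]'=\alpha_iy_i$, where $\alpha_1=1$ and $\alpha_2=\sqrt2$. Then $d+r=6$, and $x_0+px_1$ is a Casimir function of $[,]_p$. The Hamiltonian $x_0$ generates the flow $\dot y_i=\alpha_iy_i$. Its rational first integrals are only the functions of $x_0$ and $x_1$.
\end{rema}

\section{Linearization of the flows}\label{s:lin}

For a flat affine group scheme $\mathcal G$ of finite type over $\PP^1$, let $\Bun_{\mathcal G}$ be the stack of $\mathcal G$-torsors. We need three standard facts.
\begin{enumerate}
\item[(B1)] $\Bun_{\mathcal G}$ is an algebraic stack, locally of finite type over $\C$, with affine diagonal \cite[Theorem 1.3]{HR}.
\item[(B2)] As for any $\C$-point of such a stack, the trivial torsor defines a locally closed substack. It is the classifying stack of the group $\mathcal G(\PP^1)$.
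\item[(B3)] If $\mathcal G$ is commutative, then $\Bun_{\mathcal G}$ is a gerbe over a commutative group scheme $P$, locally of finite type over $\C$. Indeed, all torsors have the same automorphism group, so $P$ exists as an algebraic space by rigidification \cite[Theorem A.1]{AOV}. It is a group, hence a scheme \cite[Lemma 4.2]{Art}.
\end{enumerate}
A locally closed substack of a gerbe is the preimage of a locally closed subscheme of its base. Regular functions on a gerbe are pulled back from the base.

In the next lemma the initial point need not be general.

\begin{lemm}\label{lem:lin}
Let $c_1,\dots,c_m\in K(\g^*)$ be $G$-invariant, and let $\Pi\subset\C$ be finite and nonempty. Let $\xi\in\g^*$ be such that all $c_j$ are regular at $(p,\xi)$ for $p\in\Pi$. For small $s=(s_{jp})$, let $\xi(s)$ be the image of $\xi$ under the time one flow of
\[
h_s=\sum_{j,p}s_{jp}\,c_j(p,\cdot).
\]
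Then there are a connected commutative algebraic group $A$ and a linear map $s\mapsto w(s)\in\Lie A$ with the following properties. The elements $\exp w(s)$ are Zariski dense in $A$. For every $S$-invariant rational function $\varphi$ regular at $\xi$, there is a rational function $\Phi_\varphi$ on $A$, regular at the identity, such that
\[
\varphi(\xi(s))=\Phi_\varphi(\exp w(s)).
\]
\end{lemm}

\noindent\emph{Step 1: factorization.} Fix $s$ and put
\[
M(\eta)=\sum_{j,p}s_{jp}\frac{dc_j(t,\eta)}{t-p},\qquad
M_-(\eta)=\sum_{j,p}s_{jp}\frac{dc_j(p,\eta)}{t-p},\qquad M_+=M-M_- .
\]
Let $U_-=\PP^1\setminus\Pi$. Let $U_+\supset\Pi$ be the set of $t\in\C$ for which all $c_j$ are regular at $(t,\xi)$. We have $\Omega_t\,dc_j=0$ and $\Omega_t=\Omega_p-(t-p)\Omega$. Hence
\[
\Omega\,dh_s=-\Omega_tM_-=\Omega_tM_+ .
\]
So the trajectory $\eta(\ep)=\xi(\ep s)$, regarded as a formal series in $\ep$, satisfies
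\[
\dot\eta=-\eta\circ\ad_tM_-(\eta)=\eta\circ\ad_tM_+(\eta).
\]
The coefficients of the series $M_\pm(\eta(\ep))$ are sections of $\sL$ over $U_\pm$. Define series $g_\pm(\ep)$ by
\[
\dot g_-=\ad_tM_-(\eta)\,g_-,\qquad\dot g_+=-\ad_tM_+(\eta)\,g_+,\qquad g_\pm(0)=1 .
\]
They belong to $G(K[[\ep]])$ and preserve $\sE$ over $U_\pm$. So, modulo each power of $\ep$, they are points of $\cH$ over $U_\pm$. Differentiating $\eta\circ g_\pm$ gives
\begin{equation}\label{eq:eta}
\eta(\ep)=\xi\circ g_\pm(\ep)^{-1}.
\end{equation}
The invariance of the $c_j$ now implies $M(\eta)=g_+M(\xi)$. Therefore
\[
\frac{d}{d\ep}(g_+^{-1}g_-)=g_+^{-1}\ad_tM(\eta)\,g_-=\ad_tM(\xi)\,g_+^{-1}g_- ,
\]
and we obtain
\begin{equation}\label{eq:fact}
g_+^{-1}g_-=\exp\bigl(\ep\ad_tM(\xi)\bigr).
\end{equation}

\medskip\noindent\emph{Step 2: the group.} Let $G_\xi\subset G$ be the stabilizer of $\xi$, and let $J$ be the schematic closure of its centre in $\cH$. This is a flat commutative group scheme, and it fixes the morphism $\xi:\sL\to\mathcal O(-\infty)$. The operators $\ad_tdc_j(t,\xi)$ lie in $\Lie G_\xi$ and are fixed by $G_\xi$. So they lie in the Lie algebra of the centre.

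It follows that, modulo each power of $\ep$, the right side of \eqref{eq:fact} is a point of $J$ over $U_+\cap U_-$. Let $\tau_s(\ep)$ be the $J$-torsor with this transition function. Let $P$ be the group attached to $J$ by (B3). The classes of the $\tau_s(\ep)$ form a formal one-parameter subgroup of $P$. In characteristic zero it equals $\exp(\ep w(s))$ for some $w(s)\in\Lie P$. This vector is linear in $s$, because $M$ is. Let $A$ be the Zariski closure of the subgroup formed by all $\exp w(s)$. It is a connected commutative algebraic group.

\medskip\noindent\emph{Step 3: recovering the covector.} A $J$-torsor $\tau$ gives a twisted bundle $\sL^\tau$ and a morphism $\xi^\tau:\sL^\tau\to\mathcal O(-\infty)$. A trivialization of the induced $\cH$-torsor identifies $\sL^\tau$ with $\sL$, and so turns $\xi^\tau$ into an element of $\g^*$. A change of trivialization acts on this element through $S$.

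Let $\mathcal V\subset\Bun_J$ be the preimage of the locally closed substack of $\Bun_\cH$ given by (B2). The construction just described works in families and defines a morphism
\[
\psi:\mathcal V\to[\g^*/S].
\]
By \eqref{eq:fact}, the elements $g_\pm$ trivialize the $\cH$-torsor induced by $\tau_s(\ep)$. By \eqref{eq:eta}, the resulting covector is $\xi(\ep s)$.

The substack $\mathcal V$ is the preimage of a locally closed subscheme $V\subset P$, which contains all the formal curves $\exp(\ep w(s))$. So the closure of $V$ contains $A$, and $V\cap A$ is an open neighbourhood of the identity in $A$. The domain of regularity of $\varphi$ is an $S$-stable open set containing $\xi$. Hence $\varphi\circ\psi$ descends to a regular function $\Phi_\varphi$ on a neighbourhood of the identity in $A$. For each $s$ we have
\[
\varphi(\xi(\ep s))=\Phi_\varphi(\exp\ep w(s))
\]
as formal series in $\ep$. Both sides are analytic, and the lemma follows. \qed

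\medskip

By Rosenlicht's theorem, a dense $S$-stable open set $U_0\subset\g^*$ has a geometric quotient $\pi:U_0\to Q$. We may take $Q$ affine.

\begin{theo}\label{th:lin}
Let $(\g,[,],[,]')$ be an algebraic bi-Lie structure and let $\xi\in\g^*$ be general. Let $Y$ be the irreducible component through $\xi$ of the common level set of $\cF$. Then there are a connected commutative algebraic group $A$ and a rational map $\Phi:A\dashrightarrow Q$, regular at the identity, such that:
\begin{enumerate}
\item for each $h\in\hZ$ regular at $\xi$, the trajectory of $h$ through $\xi$ is mapped by $\pi$ to the curve $\ep\mapsto\Phi(\exp\ep w_h)$, for some $w_h\in\Lie A$;
\item $\Phi$ is a dominant and generically finite map to the closure of $\pi(Y\cap U_0)$.
\end{enumerate}
\end{theo}

\noindent Take the functions $c_j$ and the set $\Pi$ of Lemma \ref{lem:cas}. The Hamiltonians $h_s$ are $S$-invariant. After shrinking $Q$, their vector fields are regular on $U_0$ and descend to $Q$. Let $\xi\in U\cap U_0$ be general, so that $Y$ is the Zariski closure of the leaf of $D$ through $\xi$. Applying Lemma \ref{lem:lin} to generators of $\C[Q]$, we get a rational map $\Phi:A\dashrightarrow Q$ with $\pi(\xi(s))=\Phi(\exp w(s))$.

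\Ad{1} Near $\xi$ the function $h$ is a function of the $c_j(p,\cdot)$ and of elements of $\ga$. All of these are constant on the leaf. So on the leaf the vector field of $h$ coincides with that of $h_s+u$, for some constants $s$ and $u\in\ga$. The flow of $u$ commutes with that of $h_s$, and it is a one-parameter subgroup of $S$. Take $w_h=w(s)$.

\Ad{2} The flows of the $h_s$ and of $\ga$ sweep out a neighbourhood of $\xi$ in the leaf. So $\Phi(A)$ and $\pi(Y\cap U_0)$ have the same closure.

By density, $\Phi$ maps each invariant vector field $w(s)$ to the vector field on $Q$ induced by $h_s$. Hence the rational distribution $\ker d\Phi$ is preserved by the translations $\exp w(s)$. By density again, it is preserved by all translations, so it is given by a subspace $\mathfrak b\subset\Lie A$. Its leaves are components of fibres of $\Phi$ and are therefore algebraic. Thus $\mathfrak b$ is the Lie algebra of a closed connected subgroup $B\subset A$. Replacing $A$ by $A/B$ makes $\Phi$ generically finite and preserves the other properties. \qed

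\section{Euler equations of semisimple bi-Lie structures}\label{s:ss}

Suppose that $[,]$ is semisimple, and identify $\g^*$ with $\g$ by the Killing form $B_\g$. We recall some results of \cite[Sections 7 and 8]{Pan}. There is a unique operator $W$, orthogonal to $\ad\g$ for the trace form, such that $[,]'=[,]_W$. There is a unique symmetric operator $P_W$ such that $[Wx,Wy]-W[x,y]_W=[x,y]_{P_W}$. The Killing form of $[,]_p$ is $B_\g(I_px,y)$, where
\[
I_p=(W-p)^*(W-p)-2P_W .
\]
The \emph{times} of the structure are the finitely many $p$ for which $I_p$ is degenerate.

\begin{lemm}
The space $\ga$ is the centre of the subalgebra $\mathfrak d=\{x\in\g\mid[\ad x,W]=0\}$.
\end{lemm}

\noindent The operator $\ad x$ is a derivation of $[,]_W$ if and only if $[\ad x,W]$ is a derivation of $[,]$. Since $[\ad x,W]$ is orthogonal to $\ad\g$, this means that $x\in\mathfrak d$. Thus $\ad\mathfrak d$ is the Lie algebra of common derivations of the two brackets.

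We have $\cN=\cL\oplus\cN_-$, where $\cN_-$ is the subalgebra of elements vanishing at infinity. As in the proof of Lemma \ref{lem:G}, $\ad_tx=-\ad\res x$ for $x\in\cN_-$. All derivations of $\g_K$ are inner, and by (CR) a constant one comes from an element vanishing at infinity. So $\ad_t$ is an isomorphism of $\cN_-\cong\cN/\cL$ onto $\ad\mathfrak d$. It maps the centre $\hL/\cL$ onto the centre of $\ad\mathfrak d$. \qed

\begin{coro}\label{cor:euler}
For every semisimple bi-Lie structure and every $p\in\C$ that is not a time, the Euler equation
\begin{equation}\label{eq:euler}
\dot x=[x,I_p^{-1}x]
\end{equation}
is integrable in the noncommutative sense by rational first integrals. If $\mathfrak d$ has trivial centre, then the coordinates of every solution are algebraic over the field of functions $\ep\mapsto\Phi(\exp\ep w)$. Here $\Phi$ runs through the rational functions on a commutative algebraic group $A$, and $A$ and $w\in\Lie A$ depend on the solution.
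\end{coro}

\noindent The function $c(t,x)=\frac12B_\g(I_t^{-1}x,x)$ is the quadratic Casimir function of $\g_K$, and it is regular at $(p,x)$ for all $x$. Equation \eqref{eq:euler} is the flow of $c(p,\cdot)\in\cZ$, so Theorem \ref{th:rat} applies. If $\ga=0$, then $S$ is finite, and the coordinates on $\g^*$ are integral over the $S$-invariant polynomials. Apply Lemma \ref{lem:lin} to these polynomials. \qed

\medskip

For the brackets $xy-yx$ and $xay-yax$ on $\mathfrak{so}(n)$, with $a$ diagonal, equation \eqref{eq:euler} is a Manakov top.

\section{A semisimple structure without enough polynomial integrals}\label{s:pol}

Let $\g=\mathfrak{sl}(2)^{\oplus5}$, with standard bases $E_i,H_i,F_i$ in the summands $\mathfrak s_i$. Fix distinct numbers $\kappa_1,\dots,\kappa_5$ and put
\begin{align*}
\g_1&=\C(H_1+\cdots+H_5)\oplus\Bigl\{\sum a_iE_i\Bigm|\sum a_i=\sum\kappa_ia_i=0\Bigr\},\\
\g_2&=\mathfrak s_1\oplus\mathfrak s_2\oplus\langle F_3\rangle\oplus\langle H_4,F_4\rangle\oplus\langle H_5,F_5\rangle .
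\end{align*}
These are subalgebras of dimensions $4$ and $11$. Since $\kappa_1\neq\kappa_2$, we have $\g=\g_1\oplus\g_2$. The projection $W$ onto $\g_2$ along $\g_1$ is therefore a Nijenhuis operator. In this section $[,]'=[,]_W$, so that $d=15$ and $r=5$.

\begin{theo}\label{th:pol}
For this bi-Lie structure $\trdeg\cZ=9<(d+r)/2$, and every polynomial commuting with $\cZ$ belongs to $\cZ$. In particular, there is no complete family of polynomials in involution with respect to both brackets, and Theorem \ref{th:rat} is false with polynomials in place of rational functions.
\end{theo}

Identify $\g^*$ with $\g$ by the trace form. Write $\xi=\xi'+\xi''$, with $\xi'\in\g_1^\perp$ and $\xi''\in\g_2^\perp$. The components of $\xi'$ are
\[
\xi'_i=\begin{pmatrix}h_i&e_i\\f_i&-h_i\end{pmatrix},\qquad\sum h_i=0,\qquad f_i=u_1-\kappa_iu_2 .
\]
Put $C_i=h_i^2+e_if_i$, and let $G_1$ be the connected group with Lie algebra $\g_1$. Its torus multiplies all $f_i$ by a common factor and all $e_i$ by the inverse factor. The element $\exp\sum a_iE_i$ acts by
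\begin{equation}\label{eq:act}
f_i\mapsto f_i,\qquad h_i\mapsto h_i+a_if_i,\qquad e_i\mapsto e_i-2a_ih_i-a_i^2f_i .
\end{equation}

\begin{lemm}\label{lem:nag}
Every $G_1$-invariant polynomial $F$ on $\g_1^\perp$ is a function of $C_1,\dots,C_5$.
\end{lemm}

\noindent Fix values $C_i=\gamma_i^2\neq0$. On the open set where $u_2\neq0$ and all $f_i\ne0$, put
\[
x=u_1/u_2,\qquad\rho=\sum\frac{h_i}{x-\kappa_i}.
\]
The group $G_1$ is transitive on the points with given $C_i$, $x$ and $\rho$. Indeed, the torus makes $u_2=1$. Then \eqref{eq:act} moves $(h_i)$ through the whole three-dimensional affine space on which $\sum h_i=0$ and $\rho$ is fixed. The $e_i$ are determined by the $C_i$. So $F=\Psi(x,\rho)$ for the fixed $C_i$, and we must show that $\Psi$ is constant. Suppose $\Psi\ne0$.

First evaluate $F$ at the points
\[
f_i=1-\kappa_i/x,\qquad(h_i)=(\tau,-\tau,0,0,0),\qquad e_i=(\gamma_i^2-h_i^2)/f_i .
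\]
Here $\rho=\tau(\kappa_1-\kappa_2)/\bigl((x-\kappa_1)(x-\kappa_2)\bigr)$. The value of $F$ is polynomial in $\tau$, rational in $x$, and regular at $x=\infty$. Hence
\[
\Psi=\sum_{j=0}^n\Psi_j(x)\rho^j,\qquad\Psi_j\in\C(x),\qquad\Psi_n\neq0,\qquad\Psi_n=O(x^{2n})\ \text{ as }x\to\infty .
\]

Next, for each choice of sign, evaluate $F$ at the points
\[
f_i=x-\kappa_i,\qquad h_i=\pm\gamma_i+f_i\sigma_i,\qquad e_i=\mp2\gamma_i\sigma_i-f_i\sigma_i^2 .
\]
Here $\sigma_3=\sigma_4=\sigma_5=0$, while $\sigma_1,\sigma_2$ are the polynomials in $x$ and a new variable $\sigma$ determined by
\[
\sigma_1+\sigma_2=\sigma,\qquad\kappa_1\sigma_1+\kappa_2\sigma_2=x\sigma\pm\sum\gamma_i .
\]
These points lie in $\g_1^\perp$ and have $C_i=\gamma_i^2$. For them $\rho=\sigma\pm\theta$, where $\theta=\sum\gamma_i/(x-\kappa_i)$. Therefore both functions $\Psi(x,\sigma\pm\theta)$ are polynomials in $x$ and $\sigma$. In particular, $\Psi_n$ is a polynomial, of degree at most $2n$.

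Let $v$ be the order of vanishing at $x=\kappa_i$, extended to an algebraic closure of $\C(x)$. Write $\Psi=\Psi_n\prod_{j=1}^n(\rho-\rho_j)$. For either sign, Gauss's lemma gives
\[
v(\Psi_n)+\sum_{j=1}^n\min\{0,\,v(\rho_j\mp\theta)\}\ge0 .
\]
Since $v(2\theta)=-1$, for each $j$ at least one of the two numbers $v(\rho_j\mp\theta)$ is at most $-1$. Adding the two inequalities, we get $2v(\Psi_n)\ge n$. This holds at five points, so $5n/2\le\deg\Psi_n\le2n$. Hence $n=0$ and $\Psi$ is constant. \qed

\medskip

\noindent\emph{Proof of Theorem \ref{th:pol}.} The covector $\xi''$ has four coordinates $z,y_3,y_4,y_5$:
\[
\xi''_1=\xi''_2=0,\qquad\xi''_3=\begin{pmatrix}z&0\\y_3&-z\end{pmatrix},\qquad\xi''_i=\begin{pmatrix}0&0\\y_i&0\end{pmatrix}\quad(i=4,5).
\]
For $t\neq0,1$ the operator $W-t$ is an isomorphism from $[,]_t$ to $[,]$. So the determinants of the five components of $\xi'/(1-t)-\xi''/t$ are independent Casimir functions of $[,]_t$. Expanding them, we see that at a general point $N(\xi)$ is spanned by the differentials of
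\[
C_1,\dots,C_5,\qquad z,\qquad m_3=2zh_3+e_3y_3,\qquad m_4=e_4y_4,\qquad m_5=e_5y_5 .
\]
Where $e_3e_4e_5\neq0$, we can use $\xi',z,m_3,m_4,m_5$ as coordinates on $\g^*$. The nine functions above are independent. Thus $\trdeg\cZ=9$, and the distribution $\Omega N$ has rank $9-r=4$.

By Item 3 of Lemma \ref{lem:D}, $\Omega N(\xi)$ lies in the image of $\Omega_1$. Up to sign, $[,]_1$ is the bracket of the semidirect product of $\g_1$ with the abelian ideal $\g_2\cong\g/\g_1$. So the vectors in this image move $\xi'$ along its $G_1$-orbit. The vectors of $\Omega N(\xi)$ also annihilate $z$ and the $m_i$. Since $\dim\g_1=4$, in our coordinates $\Omega N$ is exactly the tangent distribution of the action of $G_1$ on $\xi'$.

Let $F$ be a polynomial commuting with $\cZ$. In the new coordinates it is a polynomial in $z$ and the $m_i$. Its coefficients are $G_1$-invariant rational functions on $\g_1^\perp$, with poles only on the hyperplanes $e_i=0$. The components of the polar divisor of an invariant function are invariant, and by \eqref{eq:act} these hyperplanes are not. So the coefficients are polynomials. By Lemma \ref{lem:nag}, $F\in\cZ$.

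Finally, at a general point the differentials of a complete family in bi-involution span a subspace that is maximal isotropic for every $\Omega_p$ of corank $r$. This subspace contains $N(\xi)$. So the family commutes with $\cZ$. If it consisted of polynomials, it would have at most nine independent members instead of ten. \qed

\medskip

In this example the two further integrals provided by Theorem \ref{th:rat} are the rational functions $x$ and $\rho$.

\section{Appendix: compact real forms}

\begin{theo}\label{th:compact}
Let $(\mathfrak u,[,],[,]')$ be a real bi-Lie structure such that $(\mathfrak u,[,])$ is compact semisimple. Let $\hZ$ be the field attached to its complexification, and put $k=\trdeg\hZ-r$. Then, up to a set of measure zero, $\mathfrak u^*$ is a union of $k$-dimensional tori on which the flow of every real polynomial $h\in\hZ$ is quasi-periodic. This applies in particular to \eqref{eq:euler} with $p$ real.
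\end{theo}

\noindent For all but finitely many real $p$, the bracket $[,]_p$ is semisimple and has $r$ independent real polynomial Casimir functions. The space $\ga$ and the field $\cF$ are stable under complex conjugation. So we can choose real polynomials in $\hZ$ whose Hamiltonian fields $v_1,\dots,v_k$ form a basis of $D$ at a general point. By Theorem \ref{th:rat} we can also choose a real rational map $F=(F_1,\dots,F_{d-k})$ with independent components in $\cF$.

The $v_i$ commute and are tangent to the compact coadjoint orbits. They generate an analytic action $\phi_s$, $s\in\R^k$, which preserves Lebesgue measure and the balls of the Killing form. Let $U'\subset\mathfrak u^*$ be a dense Zariski open set on which $F$ is a submersion and the $v_i$ form a basis of $D$. By analytic continuation, $F(\phi_s\xi)=F(\xi)$ whenever both points lie in $U'$.

Let $\xi\in U'$, and let $\Lambda\subset\R^k$ be its stabilizer, which is discrete. Since $\ker dF=D$, there is a neighbourhood $O\subset U'$ of $\xi$ such that
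\[
O\cap F^{-1}(F(\xi))\subset\{\phi_s\xi\mid|s|<1\}.
\]
Hence $\phi_s\xi\in O$ implies that $s$ is within distance $1$ of $\Lambda$. If $\Lambda$ does not span $\R^k$, some standard basis vector $b$ lies outside its span. Then $\phi_{nb}\xi\notin O$ for all large $n$. By Poincar\'e's recurrence theorem this happens only for a set of $\xi$ of measure zero.

Thus almost every orbit is a torus $\R^k/\Lambda$. The Hamiltonian field of $h$ commutes with the action, and at $\xi$ it is a linear combination of the $v_i$. So it is the same linear combination on the whole torus. \qed

\begin{thebibliography}{99}
\bibitem{Ab} R. Abedin, \emph{Geometrization of solutions of the generalized classical Yang--Baxter equation and a new proof of the Belavin--Drinfeld trichotomy}, arXiv:2107.10722.
\bibitem{AOV} D. Abramovich, M. Olsson and A. Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier 58 (2008), 1057--1091.
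\bibitem{AvM} M. Adler and P. van Moerbeke, \emph{Linearization of Hamiltonian systems, Jacobi varieties and representation theory}, Adv. Math. 38 (1980), 318--379.
\bibitem{Art} M. Artin, \emph{Algebraization of formal moduli I}, in: Global Analysis, Univ. Tokyo Press, 1969, 21--71.
\bibitem{Bol} A. V. Bolsinov, \emph{Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution}, Math. USSR Izv. 38 (1992), 69--90.
\bibitem{BB} A. V. Bolsinov and A. V. Borisov, \emph{Compatible Poisson brackets on Lie algebras}, Math. Notes 72 (2002), 10--30.
\bibitem{BZ} A. V. Bolsinov and P. Zhang, \emph{Jordan--Kronecker invariants of finite-dimensional Lie algebras}, Transform. Groups 21 (2016), 51--86.
\bibitem{Bon} P. Bonnet, \emph{Minimal invariant varieties and first integrals for algebraic foliations}, Bull. Braz. Math. Soc. 37 (2006), 1--17.
\bibitem{GS} I. Z. Golubchik and V. V. Sokolov, \emph{Compatible Lie brackets and integrable equations of the principal chiral model type}, Funct. Anal. Appl. 36 (2002), 172--181.
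\bibitem{GM} X. G\'omez-Mont, \emph{Integrals for holomorphic foliations with singularities having all leaves compact}, Ann. Inst. Fourier 39 (1989), 451--458.
\bibitem{HR} J. Hall and D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019), 1633--1675.
\bibitem{Iz} A. Izosimov, \emph{Generalized argument shift method and complete commutative subalgebras in polynomial Poisson algebras}, arXiv:1406.3777.
\bibitem{Koz} I. K. Kozlov, \emph{Local bi-integrability of bi-Hamiltonian systems, Part II: Real smooth case}, arXiv:2410.21642.
\bibitem{Magri} F. Magri, \emph{A simple model of the integrable Hamiltonian equation}, J. Math. Phys. 19 (1978), 1156--1162.
\bibitem{MF1} A. S. Mishchenko and A. T. Fomenko, \emph{Euler equations on finite-dimensional Lie groups}, Math. USSR Izv. 12 (1978), 371--389.
\bibitem{MF2} A. S. Mishchenko and A. T. Fomenko, \emph{Generalized Liouville method of integration of Hamiltonian systems}, Funct. Anal. Appl. 12 (1978), 113--121.
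\bibitem{Nag} M. Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. 81 (1959), 766--772.
\bibitem{Ngo} B. C. Ng\^o, \emph{Fibration de Hitchin et endoscopie}, Invent. Math. 164 (2006), 399--453.
\bibitem{Pan06} A. Panasyuk, \emph{Algebraic Nijenhuis operators and Kronecker Poisson pencils}, Differential Geom. Appl. 24 (2006), 482--491.
\bibitem{Pan} A. Panasyuk, \emph{Lie--Poisson pencils related to semisimple Lie algebras: towards classification}, arXiv:1208.1642; published as \emph{Compatible Lie brackets: towards a classification}, J. Lie Theory 24 (2014), 561--623. Section numbers refer to the preprint.
\bibitem{PY} D. I. Panyushev and O. S. Yakimova, \emph{Periodic automorphisms, compatible Poisson brackets, and Gaudin subalgebras}, Transform. Groups 26 (2021), 641--670.
\bibitem{PY2} D. I. Panyushev and O. S. Yakimova, \emph{Near-derivations and their applications to Lie algebras}, arXiv:2603.29447.
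\bibitem{RS} A. G. Reyman and M. A. Semenov-Tian-Shansky, \emph{Reduction of Hamiltonian systems, affine Lie algebras and Lax equations I, II}, Invent. Math. 54 (1979), 81--100; 63 (1981), 423--432.
\bibitem{Ros} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956), 401--443.
\end{thebibliography}

\end{document}
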